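\documentclass[aps,pre,reprint,longbibliography]{revtex4-2}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newcommand{\Ro}{$\mathrm{R_o}$}
\newcommand{\Rd}{$\mathrm{R_1}$}
\newcommand{\no}{n_{\rm o}}
\newcommand{\mo}{\mu_{\rm o}}
\newcommand{\fo}{f_{\rm o}}
\newcommand{\bo}{b_{\rm o}}
\newcommand{\Do}{D_{\rm o}}
\newcommand{\po}{\phi_{\rm o}}
\newcommand{\go}{\gamma_{\rm o}}
\newcommand{\Ec}{E_{\rm c}}
\newcommand{\Pout}{\mathcal{P}_1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{When slippage inverts the benefit of symmetry match\\ in gear-like coupled rotary motors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Matching the symmetries of two gear-like coupled molecular rotors can either maximize or locally minimize output power, but the only general criterion available for choosing between these outcomes neglects thermal fluctuations and rotor barriers. Here we derive sharp conditions that include them. For barrierless rotors with arbitrary friction coefficients, each gear ratio is characterized by the torque $F$ that its teeth carry when locked. We prove that slippage cannot reverse the ranking of two gear ratios with $F_AF_B\le(k_{\rm B}T)^2$, whatever the strength and shape of the coupling. The threshold is optimal: above it, sinusoidally coupled rotors exchange rank at exactly one coupling strength. This gives the complete finite-temperature phase diagram of the power peak and dip. For rotors with barriers of any fixed height, we derive a strong-driving formula for the output power that is uniform over all coupling strengths. It proves that the inversion survives the barriers, locates its boundaries, and reveals a further threshold at weak coupling below which the barriers remove the dip.
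\end{abstract}

\maketitle

\section{Introduction}

Rotary molecular motors transmit torque between rings of protein subunits that are overdamped and strongly fluctuating. Neighboring rings can have different subunit numbers. In the bacterial flagellar motor (BFM) of \emph{Salmonella}, for example, a 34-fold MS-ring is attached to a C-ring whose symmetry varies around 34~\cite{kawamoto}. Because the contacts between rings have finite strength, they can slip. Slippage shapes the performance of models of ATP synthase~\cite{lathouwers,spring}, of synthetic molecular gears~\cite{lin}, and of the BFM's stator--rotor interface~\cite{zhu}.

Iranbakhsh and Sivak recently found that slippage can reverse the effect of gearing~\cite{source}. For barrierless rotors with equal friction and sinusoidal coupling, they showed that the best gear ratio at tight coupling is also the hardest to keep locked, and that this ratio tends to symmetry match at strong driving. They observed numerically, with and without barriers, that weaker coupling turns the power peak into a dip. Their analytical criterion is the deterministic locking threshold, which, as they note, is not sharp in the full model. It does not say how much driving a dip requires, whether peak and dip can alternate as the coupling changes, or what the barriers do.

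The barrierless dynamics reduce to diffusion in a tilted periodic potential~\cite{golubeva,source}; Taye gives this reduction for arbitrary friction coefficients and coupling shape~\cite{taye}. The mean velocity in such a potential is classical~\cite{risken}, and for a sinusoid the transmitted torque is the mean supercurrent of a noisy Josephson junction~\cite{IZ,AH}. These formulas give the power at any chosen parameter values. A phase diagram additionally requires global inequalities between different gear ratios, which to our knowledge have not been established.

Here, we prove three results. First, there is a sharp driving threshold below which no coupling potential can invert the ranking of two barrierless designs (Sec.~\ref{sec:weak}). Second, above this threshold, sinusoidal coupling inverts the ranking exactly once (Sec.~\ref{sec:strong}). Third, at strong driving the inversion persists for barriers of any height, within a coupling window whose two ends we determine (Sec.~\ref{sec:barriers}). All results are analytical, with proofs in the Supplemental Material.

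\section{Model}

We use the model of Ref.~\cite{source}, extended to a general tooth shape, and measure energies and torques in units of $k_{\rm B}T$. The upstream rotor \Ro\ and downstream rotor \Rd\ have angles $\theta_i$, subunit numbers $n_i$, friction coefficients $\gamma_i$, and driving forces $\mo>0$ and $\mu_1<0$. In terms of $\phi_i\equiv n_i\theta_i$ and $\psi\equiv\po-\phi_1$, the energy is
\begin{equation}
V=-\bo\cos\po-b_1\cos\phi_1+U(\psi),
\end{equation}
with barrier heights $E_i=2b_i\ge0$. The coupling $U$ is smooth, nonconstant, and $2\pi$-periodic. \emph{Sinusoidal coupling} means $U=-a\cos\psi$, with coupling strength $\Ec=2a>0$. The dynamics are
\begin{equation}
\dot\phi_i=D_i\left(f_i-\frac{\partial V}{\partial\phi_i}\right)+\sqrt{2D_i}\,\xi_i ,
\label{eq:langevin}
\end{equation}
where $D_i\equiv n_i^2/\gamma_i$, $f_i\equiv\mu_i/n_i$, and the $\xi_i$ are independent unit white noises. The steady-state output power is $\Pout=-f_1\langle\dot\phi_1\rangle$.

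We compare \emph{designs} that share the downstream rotor and the coupling potential but differ in the upstream rotor. Ranking them by power is then the same as ranking them by downstream velocity. The latter also applies to a passive downstream rotor ($\mu_1=0$).

Each design has a \emph{locking torque}
\begin{equation}
F\equiv\frac{\Do\fo-D_1f_1}{\Do+D_1}
=\frac{\no\mo/\go-n_1\mu_1/\gamma_1}{\no^2/\go+n_1^2/\gamma_1}>0 .
\label{eq:F}
\end{equation}
For equal friction, $2F$ is the deterministic locking threshold of Ref.~\cite{source}. Let $v(F)$ be the mean velocity of the process $\dot x=F-U'(x)+\sqrt2\,\xi$, and let $g(F)\equiv F-v(F)$. For a sinusoid of amplitude $a$ we write $v(F,a)$ and $g(F,a)$. Without barriers, $g(F)$ is the mean torque $\av{U'}$ carried by the teeth, and (Sec.~\ref{sm:reduction})
\begin{equation}
\Pout=-\frac{\mu_1}{\gamma_1}\left[\mu_1+n_1\,g(F)\right].
\label{eq:power}
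\end{equation}
The upstream rotor enters only through $F$. At tight coupling $v\to0$ and $g\to F$, so a larger locking torque means more power. Hence the power-optimal and hardest-to-lock ratios coincide for any friction coefficients and tooth shape. We call two designs with $F_A>F_B$ \emph{inverted} if $B$ delivers more power than $A$.

\section{Constant driving}

Under constant driving, $\mo$ does not depend on $\no$, and we also hold $\go$ fixed. With $r\equiv(\no/n_1)\sqrt{\gamma_1/\go}$ and $\tilde\mu\equiv\mo\sqrt{\gamma_1/\go}$, Eq.~\eqref{eq:F} becomes $F=(r\tilde\mu-\mu_1)/[n_1(1+r^2)]$. This rises to a single maximum and then falls, with
\begin{equation}
r^*=\frac{\sqrt{\tilde\mu^2+\mu_1^2}+\mu_1}{\tilde\mu},\quad
F^*=\frac{\sqrt{\tilde\mu^2+\mu_1^2}-\mu_1}{2n_1}.
\label{eq:Fstar}
\end{equation}
At strong driving $r^*\to1$, or $\no\to n_1\sqrt{\go/\gamma_1}$. This is the familiar impedance match of a gear train, and it is symmetry match when the friction coefficients are equal. Sections~\ref{sec:weak} and~\ref{sec:strong} treat barrierless rotors, and Sec.~\ref{sec:barriers} restores the barriers.

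\subsection{Weak driving: no inversion for any tooth shape}
\label{sec:weak}

In Sec.~\ref{sm:shape} we prove that, for every coupling potential and all $F_A>F_B>0$,
\begin{equation}
F_AF_B\le1\quad\Longrightarrow\quad g(F_A)>g(F_B).
\label{eq:nogo}
\end{equation}
An inversion therefore requires the geometric mean of the two locking torques to exceed $k_{\rm B}T$. The teeth may be shallow or deep, asymmetric, or have several wells per period. The torque $F_A$ itself may be arbitrarily large.

In particular, if $F^*\le1$, all gear ratios keep their tight-coupling order at every coupling strength. The deterministic criterion has no such threshold, because it predicts slippage at any driving once the coupling is weak enough. For example, equal friction with $\mo=8$, $\mu_1=-2$, and $n_1=7$ (a case studied in Ref.~\cite{source}) gives $F^*\approx0.73$. The best ratio unlocks for $\Ec\lesssim1.46$, yet without barriers it remains the best.

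\subsection{Strong driving: a single inversion}
\label{sec:strong}

Sinusoidal coupling shows that~\eqref{eq:nogo} cannot be extended to any further pair of torques. For each $F_A>F_B$ with $F_AF_B>1$, there is a unique coupling strength $E^\times(F_A,F_B)>0$ such that (Sec.~\ref{sm:crossing})
\begin{equation}
\operatorname{sgn}\left(\Pout^A-\Pout^B\right)=\operatorname{sgn}\left(\Ec-E^\times\right)
\label{eq:crossing}
\end{equation}
for all $\Ec>0$. Setting $E^\times=0$ when $F_AF_B\le1$ extends this to all pairs. Moreover, $g(F,a)$ increases strictly with $F$ up to a unique maximizer $\hat F(a)$ and decreases strictly beyond it. As $a$ goes from $0$ to $\infty$, $\hat F$ increases strictly from $1$ to $\infty$ (Sec.~\ref{sm:maximum}).

These facts determine the phase diagram for integer subunit numbers. Suppose that $n^*\ge2$ uniquely maximizes $F(\no)$ over the integers, and let $F_<\le F_>$ be the locking torques of its two neighbors. Because $g$ has a single peak, $n^*$ loses to both neighbors whenever it loses to the one at $F_<$. Likewise, it beats all other integers whenever it beats the one at $F_>$. Thus $n^*$ is a strict
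\begin{subequations}
\label{eq:diagram}
\begin{align}
\text{local minimum}&\iff \Ec<E^\times\big(F(n^*),F_<\big),\\
\text{global maximum}&\iff \Ec>E^\times\big(F(n^*),F_>\big).
\end{align}
\end{subequations}
Peak and dip never alternate. Combined with~\eqref{eq:nogo}, this shows that some coupling potential produces a dip at $n^*$ if and only if $F(n^*)F_<>1$.

If the gear ratio is treated as continuous, the two boundaries merge into one critical coupling $\Ec^*$. It is defined by $\hat F(\Ec^*/2)=F^*$ and exists exactly when $F^*>1$. Its limits are (Sec.~\ref{sm:limits})
\begin{equation}
\Ec^*\simeq
\begin{cases}
20\sqrt{(F^*-1)/19}, & F^*\to1^+,\\
2F^*, & F^*\to\infty .
\end{cases}
\label{eq:limits}
\end{equation}
The deterministic locking threshold is thus the strong-driving asymptote of the exact boundary.

Below $\Ec^*$, the ratio $r^*$ is a local minimum and the power is maximized where $F(r)=\hat F$. If any ratio gives positive power, then $\hat F>g(\hat F)>-f_1=F(r{=}0)$, so this equation has two positive roots. The peak therefore splits into two peaks of exactly equal height. By~\eqref{eq:power}, that height is independent of $\mo$ and $\go$, so stronger driving moves the peaks without raising them.

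\subsection{Finite barriers: a window of inversion}
\label{sec:barriers}

With barriers, $\psi$ no longer evolves autonomously. For sinusoidal coupling, we define the effective transmitted torque $G$ by
\begin{equation}
\langle\dot\phi_1\rangle=D_1\,v(f_1+G,b_1).
\label{eq:Gdef}
\end{equation}
It is the extra constant torque that would give an isolated \Rd\ the same velocity. Since $v$ increases strictly with tilt, ranking designs by $G$ ranks them by power. For all parameter values, with $b\equiv\max(\bo,b_1)$,
\begin{equation}
g(F+b,a)-4b\le G\le g(F-b,a)+4b
\label{eq:sandwich}
\end{equation}
(Sec.~\ref{sm:comparison}). This is informative when $G\gg b$.

At strong driving we can also resolve transmitted torques far smaller than the barriers. As $\mo\to\infty$ at fixed $\mu_1$, $n_i$, $\gamma_i$, and $b_i$ (Sec.~\ref{sm:averaging}),
\begin{align}
G={}&g_0(F,a)\,[1+o(1)]\notag\\
&+\frac{\min(a,1)}{2\mo^2}\left[\Lambda\bo\no^2+o(1)\right],
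\label{eq:uniform}
\end{align}
where both $o(1)$ terms vanish \emph{uniformly over all} $a>0$. Here
\begin{subequations}
\begin{align}
g_0(F,a)&\equiv F-\sqrt{\max(F^2-a^2,0)},\\
\Lambda&\equiv\frac{\partial v(f_1,b_1)/\partial b_1}{\partial v(f_1,b_1)/\partial f_1},
\end{align}
\end{subequations}
and $\Lambda>0$ when $\mu_1<0$ and $b_1>0$.

Now take the setting of Ref.~\cite{source}: equal friction, $\mu_1<0$, and $E_{\rm o},E_1>0$, with $n_1\ge2$. Equation~\eqref{eq:uniform} gives three thresholds (Sec.~\ref{sm:thresholds}):
\begin{subequations}
\label{eq:thresholds}
\begin{align}
E^0&=(n_1-1)(2n_1-1)\frac{\Lambda E_{\rm o}}{\mo},\\
E^\pm&=\frac{\mo}{n_1}\sqrt{1-\frac{1}{(2n_1^2\pm2n_1+1)^2}} .
\end{align}
\end{subequations}
At symmetry match, the output power as a function of $\no$ is
\begin{equation}
\begin{array}{ll}
\text{increasing,} & 0<\Ec<E^0,\\
\text{a strict local minimum,} & E^0<\Ec<E^-,\\
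\text{increasing,} & E^-<\Ec<E^+,\\
\text{the strict global maximum,}\quad & \Ec>E^+ .
\end{array}
\label{eq:window}
\end{equation}
Here ``increasing'' means $\Pout(n_1-1)<\Pout(n_1)<\Pout(n_1+1)$. The precise statement is that, for each $\epsilon>0$ and all sufficiently large $\mo$, \eqref{eq:window} holds for every $\Ec$ that is not within a factor $1\pm\epsilon$ of a threshold.

The upper thresholds do not depend on the barrier heights. The lower threshold is caused by the barriers: without them, \eqref{eq:diagram} shows that a dip persists to arbitrarily weak coupling. A rapidly slipping \Ro\ spends slightly more time near the minima of its own landscape than near the maxima. Through the coupling, this raises the effective barrier of \Rd\ and slows its backward rotation under the load (the output power is negative in this regime). The effect is linear in $\Ec$ and grows with $\no$. At weak enough coupling it outweighs the drag that produces the dip, which is quadratic in $\Ec$.

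\section{Scaling driving}

Under scaling driving, the per-subunit forces $\fo>-f_1$ are fixed. By~\eqref{eq:F}, $F$ then increases from $-f_1$ to $\fo$ as $\no$ goes from $0$ to $\infty$. The barrierless power curve is therefore a segment of the graph of $g$, and symmetry match has no special role.

If $\fo\le1$, then~\eqref{eq:nogo} shows that adding upstream subunits always increases the power, for any coupling potential. For sinusoidal coupling and continuous $\no$, the power increases throughout if $\hat F\ge\fo$, has exactly one maximum if $-f_1<\hat F<\fo$, and decreases throughout if $\hat F\le-f_1$. An interior local minimum is impossible.

The input power is always positive, because $\langle\dot\phi_{\rm o}\rangle=\Do(\fo-g)$ and $g<F<\fo$. The output power has a negative limit at large $\no$ exactly when $g(\fo)<-f_1$. This is the barrierless condition for the disruption observed in Ref.~\cite{source}.

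\section{Conclusions}

We have determined when slippage reverses the benefit of gearing. For barrierless rotors, two designs can be inverted if and only if their locking torques satisfy $F_AF_B>(k_{\rm B}T)^2$. With sinusoidal teeth, they then exchange rank at a single coupling strength. With barriers and strong driving, the dip at symmetry match occupies a window from $\Ec\propto1/\mo$ to $\Ec\propto\mo$.

For a passive downstream ring and equal friction, the barrierless condition for a dip at symmetry match to be possible reduces to
\begin{equation}
\left(\frac{\mo}{k_{\rm B}T}\right)^2>4n_1^2+\frac{2n_1}{n_1-1}.
\end{equation}
For the 34-fold MS-ring, the threshold is about $68\,k_{\rm B}T$, or $280$~pN\,nm at room temperature. Below it, symmetry match maximizes the speed in this model whatever the strength or shape of the contact. Above it, the benefit of symmetry match depends on the coupling.

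Our classification at arbitrary driving is for barrierless rotors. With barriers, \eqref{eq:sandwich} holds at any driving, but~\eqref{eq:window} is asymptotic, and we have not estimated how large $\mo$ must be. Whether barriers can produce a dip below the threshold in~\eqref{eq:nogo} remains open.

\clearpage
\onecolumngrid

\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\thesubsection}{\thesection.\arabic{subsection}}
\renewcommand{\theequation}{S\arabic{equation}}
\makeatletter
\renewcommand{\p@subsection}{}
\makeatother

\begin{center}
\textbf{\large Supplemental Material for ``When slippage inverts the benefit of symmetry match in gear-like coupled rotary motors''}
\end{center}

An overbar denotes the uniform average over $[0,2\pi]$, and angle brackets denote a steady-state average. Auxiliary symbols are local to each section.

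\section{Reduction to a tilted periodic potential}
\label{sm:reduction}

We first collect standard facts about $\dot x=F-U'(x)+\sqrt2\,\xi$~\cite{risken,HS,SA}. For real $F$, define the positive periodic functions
\begin{equation}
\rho(x)=\frac1Z\int_0^{2\pi}e^{-Fs+U(x+s)-U(x)}\,\dd s,\qquad
w(x)=\frac1Z\int_0^{2\pi}e^{-Fs+U(x)-U(x-s)}\,\dd s .
\label{s:rhow}
\end{equation}
The same constant $Z$ normalizes both to $\overline\rho=\overline w=1$. Differentiation gives
\begin{equation}
(F-U')\rho-\rho'=v,\qquad (F-U')w+w'=v,\qquad v=\frac{1-e^{-2\pi F}}{Z}.
\label{s:ode}
\end{equation}
Thus $\rho/2\pi$ is the steady-state density and $v=F-\av{U'}$ is the mean velocity, given by Stratonovich's formula. Differentiating the first equation with respect to a parameter $p$, multiplying by $w$, and averaging gives
\begin{equation}
\partial_pv=\overline{\rho\,w\,\partial_p(F-U')}.
\label{s:response}
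\end{equation}
In particular, $\partial_Fv=\overline{\rho w}>0$. Since $|v-F|\le\max|U'|$, $v$ is an increasing bijection of the real line, so~\eqref{eq:Gdef} defines $G$ uniquely.

For barrierless rotors, subtracting the two equations~\eqref{eq:langevin} gives $\dot\psi=D[F-U'(\psi)]+\sqrt{2D}\,\xi$, with $D\equiv\Do+D_1$. The factor $D$ only rescales time, so $\av{U'}=g(F)$. Then $\langle\dot\phi_1\rangle=D_1[f_1+g(F)]$, which gives~\eqref{eq:power}.

\section{Barrierless rotors with arbitrary tooth shape}
\label{sm:shape}

Here we prove~\eqref{eq:nogo}. Let $F_A>F_B>0$ with $F_AF_B\le1$, and set $\delta\equiv F_A-F_B$. We must show that $v_A-v_B<\delta$. We first eliminate the unknown potential, and then prove the Wirtinger-type inequality that remains.

\subsection{Eliminating the coupling potential}

Let $X\equiv\rho_A/v_A$ and $Y\equiv w_B/v_B$, where the subscripts indicate the tilt. Both are positive and periodic. By~\eqref{s:ode}, $X'=(F_A-U')X-1$ and $Y'=1-(F_B-U')Y$. Hence
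\begin{equation}
\overline{1/X}=F_A,\qquad \overline{1/Y}=F_B,\qquad (XY)'=\delta\,XY+X-Y .
\label{s:XY}
\end{equation}
The last relation extends an equal-tilt identity in Ref.~\cite{SA}. Its average is $\overline Y-\overline X=\delta\,\overline{XY}$. Since $\overline X=1/v_A$ and $\overline Y=1/v_B$, we have $v_A-v_B=\delta\,\overline{XY}/(\overline X\;\overline Y)$. The claim is therefore $\overline{XY}<\overline X\;\overline Y$.

Define periodic functions $\alpha>0$ and $\chi$ by
\begin{equation}
X=\frac2\delta\,e^{-\chi}\sinh\alpha,\qquad Y=\frac2\delta\,e^{\chi}\sinh\alpha,
\end{equation}
and set
\begin{equation}
z\equiv\tanh\alpha,\qquad q\equiv\cosh(\chi-\alpha)-1,\qquad
y\equiv\frac{\sinh\chi-\sinh\alpha}{\cosh\alpha},\qquad m\equiv\frac{\cosh\chi}{\cosh\alpha}.
\end{equation}
The last relation in~\eqref{s:XY} becomes $\alpha'=-\delta y/2$. The function $\alpha$ is not constant: otherwise $\chi=\alpha$, so $X$ and hence $U'$ would be constant, which is impossible for nonconstant periodic $U$.

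The addition formulas give $y=\sinh(\chi-\alpha)+zq$ and $m=1+q+z\sinh(\chi-\alpha)$. Together with $\sinh^2(\chi-\alpha)=q^2+2q$, these yield
\begin{equation}
m=1+zy+(1-z^2)q,\qquad y^2=q\left[2+2zy+(1-z^2)q\right]\le2mq .
\label{s:my}
\end{equation}
Because $y\propto\alpha'$, the product of $y$ with any continuous function of $\alpha$ averages to zero. For any continuous $H(\alpha)\ge0$, therefore,
\begin{equation}
\overline{Hm}=\overline H+\overline{H(1-z^2)q}\ \ge\ \overline H .
\label{s:Hm}
\end{equation}

Let $C\equiv\overline{\cosh2\alpha}$. Then $\overline{XY}=2(C-1)/\delta^2$ and $\overline Y-\overline X=2(C-1)/\delta$. Also $X+Y=(2/\delta)\,m\sinh2\alpha$, so~\eqref{s:Hm} gives $\overline X+\overline Y=(2/\delta)(\overline{\sinh2\alpha}+2\,\overline{zq})$. Combining these,
\begin{equation}
\delta^2\left(\overline X\;\overline Y-\overline{XY}\right)
=\left(\overline{\sinh2\alpha}+2\,\overline{zq}\right)^2-(C^2-1).
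\label{s:difference}
\end{equation}
For any constant $\alpha_0>0$, the expression $C\cosh2\alpha_0-\sqrt{C^2-1}\,\sinh2\alpha_0$ is a hyperbolic cosine, so it is at least $1$. With $z_0\equiv\tanh\alpha_0$, this rearranges to
\begin{equation}
\sqrt{C^2-1}\le\overline{\sinh2\alpha}+\overline{H_0},\qquad
H_0\equiv\frac{2\sinh^2(\alpha-\alpha_0)}{\sinh2\alpha_0}=\frac{(z-z_0)^2}{z_0(1-z^2)} .
\end{equation}
Thus~\eqref{s:difference} is positive if $2\,\overline{zq}>\overline{H_0}$. By~\eqref{s:my} and~\eqref{s:Hm}, it suffices to find $z_0\in(0,1)$ with
\begin{equation}
\overline{zy^2/m}>\overline{mH_0}.
\label{s:goal}
\end{equation}

Now change the independent variable by $\dd t=\delta\,m\,\dd x/(2\sinh\alpha)$, and let $\Theta$ be the period in $t$. Equation~\eqref{s:XY}, Minkowski's inequality, and $\overline m\ge1$ give
\begin{equation}
F_A+F_B=\delta\,\overline{m\coth\alpha}
=\delta\,\overline{\sqrt{m^2+(m/\sinh\alpha)^2}}
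\ \ge\ \sqrt{\delta^2+(\Theta/\pi)^2}.
\end{equation}
Hence $\Theta\le2\pi\sqrt{F_AF_B}\le2\pi$. This is the only place where the bound on $F_AF_B$ is used. Since $\dd\alpha/\dd t=-(y/m)\sinh\alpha$, condition~\eqref{s:goal} becomes
\begin{equation}
\int_0^\Theta\frac{(\dd z/\dd t)^2}{z\,k(z)^2}\,\dd t>\int_0^\Theta W(z)\,\dd t,
\qquad k(z)^2\equiv\frac{(1-z^2)^{3/2}}{z},\qquad W(z)\equiv\frac{(z-z_0)^2}{z_0\,k(z)^2}.
\label{s:wirtinger}
\end{equation}

\subsection{The remaining inequality}

We show that every smooth nonconstant $z(t)\in(0,1)$ of period $\Theta\le2\pi$ satisfies~\eqref{s:wirtinger} for some $z_0$. Let $[z_{\min},z_{\max}]$ be its range. Choose $z_0$ so that the maxima of $W$ on $[z_{\min},z_0]$ and on $[z_0,z_{\max}]$ have a common value $L^2>0$. This is possible because their difference is continuous in $z_0$ and has opposite signs at the two ends of the range.

For $0<\ell<L$, let $z_-<z_0<z_+$ be the solutions of $W=\ell^2$ nearest to $z_0$, and let $k_\pm\equiv k(z_\pm)>0$. Then $|z_\pm-z_0|=\ell\sqrt{z_0}\,k_\pm$. Since $k$ decreases, $z_0>(z_++z_-)/2$, and so $\sqrt{z_0}>(\sqrt{z_+}+\sqrt{z_-})/2$. Therefore
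\begin{equation}
\ell=\frac{z_+-z_-}{\sqrt{z_0}\,(k_++k_-)}<\frac{2(\sqrt{z_+}-\sqrt{z_-})}{k_++k_-}.
\label{s:ell}
\end{equation}

Put $\lambda\equiv\sqrt z$, and define $\zeta(z)$ by $\dd\zeta=\dd z/(\sqrt z\,k)=2\,\dd\lambda/k$. The function $k^2$ is convex in $\lambda$, because
\begin{equation}
\frac{\dd^2(k^2)}{\dd\lambda^2}=\frac{6\sqrt{1-\lambda^4}}{\lambda^4}+\frac{12\lambda^4}{\sqrt{1-\lambda^4}}>0 .
\end{equation}
Bounding $k^2$ above by its chord, integrating, and using~\eqref{s:ell} gives
\begin{equation}
\zeta(z_+)-\zeta(z_-)\ge\frac{4(\sqrt{z_+}-\sqrt{z_-})}{k_++k_-}>2\ell .
\end{equation}
So the part of the range on which $W\le\ell^2$ has $\zeta$-length greater than $2\ell$.

In one period, $z(t)$ traverses its range at least twice. The arithmetic--geometric mean inequality, followed by integration over level sets, gives
\begin{align}
\int_0^\Theta\left[\left(\frac{\dd\zeta}{\dd t}\right)^2+L^2-W\right]\dd t
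&\ge2\int_0^\Theta\left|\frac{\dd\zeta}{\dd t}\right|\sqrt{L^2-W}\,\dd t
\ \ge\ 4\int_{\zeta(z_{\min})}^{\zeta(z_{\max})}\sqrt{L^2-W}\,\dd\zeta\notag\\
&=4\int_0^L\left|\{\zeta:W\le L^2-s^2\}\right|\dd s
\ >\ 8\int_0^L\sqrt{L^2-s^2}\,\dd s=2\pi L^2 .
\end{align}
Subtracting $\Theta L^2\le2\pi L^2$ gives~\eqref{s:wirtinger}, which completes the proof of~\eqref{eq:nogo}.

\section{Barrierless rotors with sinusoidal coupling}

For $U=-a\cos\psi$ and $F>0$, Eqs.~\eqref{s:rhow} and~\eqref{s:ode} give $1/v=\int_0^\infty e^{-Fs}I_0\big(2a\sin\tfrac s2\big)\,\dd s$, where $I_0$ is a modified Bessel function. Two integrations by parts show that $J_k\equiv\int_0^\infty e^{-Fs}\sin^{2k}(s/2)\,\dd s$ obeys $(k^2+F^2)J_k=\tfrac12k(2k-1)J_{k-1}$. Expanding $I_0$ then gives a series form of the classical solution~\cite{IZ,AH}. With $x\equiv F^2$,
\begin{equation}
v=\frac FS,\qquad g=F\left(1-\frac1S\right),\qquad S=\sum_{k\ge0}s_k,\qquad
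s_k=\frac{c_k\,a^{2k}}{P_k},
\label{s:series}
\end{equation}
where $c_k\equiv4^{-k}\binom{2k}{k}$ and $P_k\equiv\prod_{j=1}^k(j^2+x)$. The series may be differentiated term by term. Since $v$ is odd in $F$, \eqref{s:series} also holds for $F\le0$. As $S$ increases with the amplitude, $\Lambda>0$ for $f_1<0$ and $b_1>0$. In the rest of this section, $F>0$.

The generating function $\sum_kc_ku^k=(1-u)^{-1/2}$ gives
\begin{equation}
\sum_{m+n=k}c_mc_n=1,\qquad \sum_{m+n=k}mn\,c_mc_n=\frac{k(k-1)}8 .
\label{s:sums}
\end{equation}
Define the symmetric quantity
\begin{equation}
R(m,n)\equiv\frac{P_{m+n}}{P_mP_n}=\prod_{i=1}^m\left[1+\frac{n(n+2i)}{i^2+x}\right]
\label{s:R}
\end{equation}
and, for $k\ge1$,
\begin{equation}
B_k\equiv\sum_{m+n=k}c_mc_nR(m,n),\qquad A_k\equiv\frac1k\left(\frac{B_k}{c_k}-1\right),\qquad
T_k\equiv\frac1k\sum_{j=1}^k\frac{2x}{j^2+x}.
\end{equation}
Then $S(S-1)=\sum_kks_kA_k$, $F\partial_FS=-\sum_kks_kT_k$, and $a\partial_aS=2\sum_kks_k$. Writing $\E$ for the average over $k\ge1$ with weights proportional to $ks_k$, we obtain
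\begin{equation}
\frac{\partial\ln g}{\partial\ln F}=\frac{\E[A-T]}{\E[A]},\qquad
\frac{\partial\ln g}{\partial\ln a}=\frac{2}{\E[A]} .
\label{s:logder}
\end{equation}

\subsection{Three properties of the coefficients}

By inspection, $A_k$ is positive and nonincreasing in $x$, while $T_k$ increases with $x$ and decreases with $k$. Also $A_1=1$ and $A_2=\frac56+\frac1{1+x}$. We need three further properties:
\begin{enumerate}
\item[(i)] If $k\ge2$ and $A_k\ge1$, then $A_{k+1}>A_k$. Moreover, $A_k\to\infty$ as $k\to\infty$.
\item[(ii)] If $x\le5$, then $A_k\ge1$ for all $k$, and $A_k$ is nondecreasing in $k$.
\item[(iii)] If $x\ge5$, then $A_k+T_k\ge2$ for all $k$.
\end{enumerate}

\emph{Proof of (i) and (ii).} For $m\ge1$, \eqref{s:R} shows that $R(m,n)-1$ is a polynomial in $n$ with nonnegative coefficients, no constant term, and degree at least two. So $[R(m,n)-1]/n$ increases strictly with $n$. For $m,n\ge1$ with $m+n=k$, it follows that
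\begin{equation}
R(m,n+1)-1>\frac{n+1}n\,[R(m,n)-1]\ge\frac k{k-1}\,[R(m,n)-1].
\end{equation}
By symmetry, $R(m+1,n)-1$ also exceeds the right-hand side. If $mn=0$, the right-hand side vanishes and both bounds hold non-strictly. The recursion $(m+1)c_{m+1}=(m+\frac12)c_m$ then gives, for $k\ge2$,
\begin{equation}
B_{k+1}-1=\sum_{m+n=k}c_mc_n\,
\frac{(m+\frac12)[R(m+1,n)-1]+(n+\frac12)[R(m,n+1)-1]}{k+1}
>\frac k{k-1}(B_k-1).
\end{equation}
Thus $(B_k-1)/(k-1)$ is positive and strictly increasing.

Next let $e_k\equiv(k+1)c_k$, so that $e_1=1$ and $e_{k+1}-e_k=kc_k/(2k+2)$. These increments tend to zero, and successive ones have ratio $(2k^2+3k+1)/(2k^2+4k)\le1$. Hence $(e_k-1)/(k-1)$ is nonincreasing and tends to zero. In the identity
\begin{equation}
A_k-1=\frac{k-1}{kc_k}\left[\frac{B_k-1}{k-1}-\frac{e_k-1}{k-1}\right],\qquad k\ge2,
\end{equation}
the bracket is therefore strictly increasing and eventually positive. The positive prefactor increases without bound, which proves (i). Property (ii) follows because $A_2\ge A_1=1$ when $x\le5$.

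\emph{Proof of (iii).} Let $M\equiv(k+1)(2k+1)/6$, the mean of $j^2$ over $1\le j\le k$, and let $N\equiv k(k^2-1)/8$. Jensen's inequality gives $2-T_k\le2M/(M+x)$, so it suffices to show that
\begin{equation}
(M+x)\,kA_k\ge2kM .
\label{s:need}
\end{equation}
For $m\le n$ with $m+n=k$, expanding the product~\eqref{s:R} gives $R(m,n)\ge1+mn(k+1)/(m^2+x)$, where $m^2\le k^2/4$. By symmetry and~\eqref{s:sums},
\begin{equation}
B_k\ge1+\frac N{k^2/4+x}.
\label{s:Blow}
\end{equation}
Since $k^2/4\le M$ and $x\ge5$, the left side of~\eqref{s:need} is at least $(1/c_k-1)(M+5)+N/c_k$. So~\eqref{s:need} holds if
\begin{equation}
\frac1{c_k}\ge Q_k\equiv\frac{(2k+1)M+5}{M+N+5}.
\end{equation}
For $k\ge9$,
\begin{equation}
Q_k\le\frac{(2k+1)M}{M+N}=\frac{4(2k+1)^2}{3k^2+5k+4}<\frac{16}3<\frac{65536}{12155}=\frac1{c_9}\le\frac1{c_k}.
\end{equation}
The remaining cases other than $k=5$ follow from the exact values
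\begin{equation*}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccc}
k&1&2&3&4&6&7&8\\ \hline
1/c_k&\ 2\ &\ 8/3\ &\ 16/5\ &\ 128/35\ &\ 1024/231\ &\ 2048/429\ &\ 32768/6435\\
Q_k&4/3&70/33&113/38&29/8&2426/557&305/67&877/187
\end{array}
\end{equation*}
For $k=5$ we have $M=11$, $N=15$, $1/c_5>4$, and $k^2/4<7$. Using~\eqref{s:Blow} directly, the left side of~\eqref{s:need} exceeds
\begin{equation}
3(11+x)+60\,\frac{11+x}{7+x}=72+3(7+x)+\frac{240}{7+x}\ge72+2\sqrt{720}>110=2kM .
\end{equation}

\subsection{A single maximum of the transmitted torque}
\label{sm:maximum}

We use an elementary sign-change argument of the kind familiar from total positivity~\cite{karlin}. Let $d_k(x)$ be independent of $a$, with $\partial_xd_k\le0$. Suppose that at some point $(x,a)$ we have $\E[d]=0$, with $d_k\le0$ for $k<k_0$ and $d_k>0$ for $k\ge k_0$. For a strictly increasing sequence $u_k$, we then have $\E[ud]=\E[(u-u_{k_0})d]>0$. Now $a\partial_a\ln s_k=2k$ and $\partial_x\ln s_k=-L_k$, where $L_k\equiv\sum_{j=1}^k(j^2+x)^{-1}$ increases with $k$. At that point, therefore,
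\begin{equation}
a\,\partial_a\E[d]=2\,\E[kd]>0,\qquad \partial_x\E[d]=\E[\partial_xd]-\E[Ld]<0 .
\label{s:sign}
\end{equation}

The sequence $d_k=A_k-T_k$ has the required sign pattern. It is eventually positive by (i), and for $x\le5$ it is increasing by (ii). For $x>5$, $d_k>0$ and (iii) imply $A_k>1$. Then $k\ge2$, and (i) gives $d_{k+1}>d_k>0$. By~\eqref{s:logder} and~\eqref{s:sign},
\begin{equation}
\partial_Fg=0\quad\Longrightarrow\quad \partial_F^2g<0\ \text{ and }\ \partial_a\partial_Fg>0 .
\label{s:critical}
\end{equation}

The function $g$ is positive for $F>0$ and vanishes at $F=0$. It also vanishes as $F\to\infty$, because $P_k\ge F^{2k}$ implies $g\le g_0$. Every critical point is a strict maximum by~\eqref{s:critical}, so there is exactly one, $\hat F(a)$. The implicit function theorem gives $\hat F'(a)>0$.

As $a\to0$, $\E[A-T]\to A_1-T_1=(1-x)/(1+x)$, so $\hat F\to1$. For any fixed $F$, we have $\hat F>g(\hat F,a)\ge g(F,a)$, and $g(F,a)\to F$ as $a\to\infty$. Hence $\hat F\to\infty$.

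\subsection{A single crossing of two designs}
\label{sm:crossing}

Two facts about $\E[A]$ are needed. The first is
\begin{equation}
\partial_Fg\ge0\quad\Longrightarrow\quad\E[A]\ge1 .
\label{s:fact1}
\end{equation}
For $x\le5$ this follows from (ii). For $x>5$, \eqref{s:logder} and (iii) give $2\E[A]\ge\E[A+T]\ge2$. The second is
\begin{equation}
\E[A]\ge1\quad\Longrightarrow\quad\partial_F\E[A]<0 .
\label{s:fact2}
\end{equation}
To see this, let the constant $h\ge1$ be the value of $\E[A]$ at the point considered, and take $d_k=A_k-h$. Then $d_1\le0$, and by (i) the sequence eventually becomes positive and stays positive once it does. So~\eqref{s:sign} applies.

Suppose now that $g(F_A,a)=g(F_B,a)$ with $F_A>F_B$. Then $F_B<\hat F$, so $\E[A]\ge1$ at $F_B$ by~\eqref{s:fact1}. By~\eqref{s:fact2}, $\E[A]$ falls below its value at $F_B$ as $F$ increases. It cannot return to that value, because its derivative at the first return would be nonnegative. Hence $\E[A]$ is smaller at $F_A$ than at $F_B$. By~\eqref{s:logder}, the difference $\Delta(a)\equiv g(F_A,a)-g(F_B,a)$ thus has a positive derivative at each of its zeros in $a>0$, so it has at most one such zero.

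As $a\to\infty$, $\Delta\to F_A-F_B>0$. As $a\to0$, \eqref{s:series} gives the known weak-coupling form $g\simeq a^2F/[2(1+F^2)]$~\cite{IZ,taye}, so
\begin{equation}
\Delta=\frac{a^2}2\,\frac{(F_A-F_B)(1-F_AF_B)}{(1+F_A^2)(1+F_B^2)}+O(a^4).
\end{equation}
For $F_AF_B>1$ there is therefore exactly one zero, which proves~\eqref{eq:crossing}.

\subsection{Limits of the critical coupling}
\label{sm:limits}

The critical point solves $\sum_kks_k(A_k-T_k)=0$. At $F=1$ we have $s_1=a^2/4$, $s_2=3a^4/80$, and $2(A_2-T_2)=19/15$, while near $F=1$ we have $A_1-T_1\simeq-(F-1)$. Dividing by $a^2$ and applying the implicit function theorem gives $\hat F=1+19a^2/100+O(a^4)$. This is the first line of~\eqref{eq:limits}.

For large $F$, we claim that
\begin{equation}
\sup_{a>0}\left|\frac{g(F,a)}{g_0(F,a)}-1\right|\to0 .
\label{s:dini}
\end{equation}
At fixed $u\equiv a^2/F^2$, the sum $S=\sum_kc_ku^k\prod_{j=1}^k(1+j^2/F^2)^{-1}$ increases with $F$. Its limit is $(1-u)^{-1/2}$ for $u<1$ and infinity otherwise. The ratio $g/g_0$ extends continuously to the compact interval $u\in[0,\infty]$, with end values $F^2/(1+F^2)$ and $1$. It increases pointwise to $1$, so Dini's theorem gives~\eqref{s:dini}.

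If $a/F$ is fixed and differs from $1$, then $g_0(a,a)/g_0(F,a)$ is a constant greater than $1$. By~\eqref{s:dini}, $g(a,a)>g(F,a)$ for large $F$, so $\hat F(a)$ lies on the same side of $F$ as $a$ does. Hence $\hat F(a)/a\to1$, which is the second line of~\eqref{eq:limits}.

\section{Rotors with finite barriers}

In this section the coupling is sinusoidal. The process~\eqref{eq:langevin} is a nondegenerate diffusion on a torus, so it is ergodic and has a unique steady state.

\subsection{Bounds at arbitrary driving}
\label{sm:comparison}

The relative coordinate obeys
\begin{equation}
\dot\psi=D\,[F+\sigma(t)-a\sin\psi]+\sqrt{2D}\,\xi,\qquad
\sigma\equiv\frac{D_1b_1\sin\phi_1-\Do\bo\sin\po}D,\qquad|\sigma|\le b .
\end{equation}
Compare $\psi$ with the two processes in which $\sigma$ is replaced by $\pm b$, with the same noise and initial value. Subtracting the integrated noise leaves ordinary differential equations with Lipschitz right-hand sides, so $\psi$ stays between the two. Thus $v(F-b,a)\le\langle\dot\psi\rangle/D\le v(F+b,a)$. Since $a\av{\sin\psi}=F+\av\sigma-\langle\dot\psi\rangle/D$,
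\begin{equation}
g(F+b,a)-2b\le a\av{\sin\psi}\le g(F-b,a)+2b .
\end{equation}
Both $f_1+a\av{\sin\psi}$ and $f_1+G$ lie within $b_1$ of $\langle\dot\phi_1\rangle/D_1$, which proves~\eqref{eq:sandwich}. In particular,
\begin{equation}
G\le F+4b\qquad\text{for every }\no\text{ and }a .
\label{s:upper}
\end{equation}

We have $g_0(F,a)=F\,g_0(1,a/F)$, and $\ln g_0(1,e^s)$ is uniformly continuous on the real line. So $g_0(F\pm b,a)/g_0(F,a)\to1$ uniformly in $a$ as $F\to\infty$. With~\eqref{s:dini}, this gives
\begin{equation}
|G-g_0(F,a)|\le4b+o(1)\,g_0(F,a)\qquad(\mo\to\infty),
\label{s:large}
\end{equation}
uniformly in $a$.

\subsection{Averaging over the upstream rotation}
\label{sm:averaging}

Fix $K>0$, and let $\mo\to\infty$ with $0<a\le K\sqrt{\mo}$. We use the corrector method of averaging theory~\cite{PS}, keeping track of how the remainders depend on $a$. The constants in $O(\cdot)$ may depend on $K$ and the fixed parameters, but not on $a$ or $\mo$.

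With $\Omega\equiv\Do\fo\propto\mo$ and $\partial_i\equiv\partial/\partial\phi_i$, the generator is $\mathcal L=\Omega\,\partial_{\rm o}+\mathcal B+D_1\mathcal A_0+a\mathcal M$, where
\begin{equation}
\mathcal B\equiv\Do(\partial_{\rm o}^2-\bo\sin\po\,\partial_{\rm o}),\quad
\mathcal A_\tau\equiv\partial_1^2+(f_1+\tau-b_1\sin\phi_1)\partial_1,\quad
\mathcal M\equiv\sin\psi\,(D_1\partial_1-\Do\partial_{\rm o}).
\end{equation}
Let $\Pi$ denote the uniform average over $\po$, and let $Ih$ be the zero-mean $\po$-antiderivative of $h-\Pi h$. For smooth periodic $h$, stationarity gives $\av{\mathcal LIh}=0$, that is,
\begin{equation}
\av h=\av{\Pi h}+\av{\mathcal Th},\qquad
\mathcal T\equiv-\Omega^{-1}(\mathcal B+D_1\mathcal A_0+a\mathcal M)\,I .
\end{equation}
Iterating gives the exact identity
\begin{equation}
\av h=\av{\Pi h}+\av{\Pi\mathcal Th}+\av{\Pi\mathcal T^2h}+\av{\mathcal T^3h}.
\label{s:iterate}
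\end{equation}
The last term is $O[(1+a)^3/\mo^3]$ whenever $h$ and its derivatives up to sixth order are uniformly bounded.

Take $h=u(\phi_1)\sin\psi$. Then $\Pi h=0$ and $Ih=-u\cos\psi$, and direct averaging gives
\begin{equation}
\Pi\mathcal Th=\frac u{2\Omega}\,(aD+\Do\bo\cos\phi_1).
\end{equation}
The terms of $\Omega^2\,\Pi\mathcal T^2h$ are of three kinds. Those containing $\mathcal M$ are $O(a+a^2)$. Of the rest, those containing $\mathcal A_0$ have the form $\mathcal A_0\tilde u(\phi_1)$, because $\mathcal A_0$ commutes with $\Pi$, $I$, and $\mathcal B$. Their mean is $-a\av{\tilde u'\sin\psi}=O(a)$, since $\av{\mathcal L\tilde u}=0$. For the remaining term, $\mathcal BIh=\Do u\,(\cos\psi-\bo\sin\po\sin\psi)$, and
\begin{equation}
\Pi(\mathcal BI)^2h=-\Do\bo\,\Pi(\sin\po\,\mathcal BIh)=-\tfrac12\Do^2\bo\,u\sin\phi_1 .
\end{equation}
Set $\tau\equiv Da^2/(2\Omega)$, which is bounded. Multiplying~\eqref{s:iterate} by $a$ yields
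\begin{equation}
\av{(a\sin\psi-\tau)u}=\frac{a\bo}{2\fo}\av{u\cos\phi_1}-\frac{a\bo}{2\fo^2}\av{u\sin\phi_1}+O(\varepsilon),
\qquad\varepsilon\equiv\frac{a^2(1+a)}{\mo^2}+\frac a{\mo^3}.
\label{s:key}
\end{equation}
In the present range of $a$, the entire right-hand side is $O(a/\mo)$.

From here on, $\rho$ and $w$ are the functions~\eqref{s:rhow} for the potential $-b_1\cos\phi_1$ and tilt $f_1+\tau$. For smooth periodic $k(\phi_1)$, the equation $\mathcal A_\tau p=k-\overline{\rho k}$ has a smooth periodic solution. The functions $w$ and $p'$ depend smoothly on $\tau$, so their derivatives are uniformly bounded and~\eqref{s:key} applies to them. From $\av{\mathcal Lp}=0$,
\begin{equation}
\av k=\overline{\rho k}-\av{(a\sin\psi-\tau)p'}=\overline{\rho k}+O(a/\mo).
\label{s:marginal}
\end{equation}
We use this with $k=w\cos\phi_1$ and $k=w\sin\phi_1$. For a sinusoid, \eqref{s:rhow} gives $w(\phi_1)=\rho(\pi-\phi_1)$, so $\overline{\rho w\cos\phi_1}=0$. By~\eqref{s:response}, $-\overline{\rho w\sin\phi_1}=\partial_{b_1}v(f_1+\tau,b_1)$.

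Finally, $w-1$ is the derivative of a periodic function. Applying stationarity to that function and using~\eqref{s:ode} gives the exact relation
\begin{equation}
\langle\dot\phi_1\rangle/D_1=v(f_1+\tau,b_1)+\av{(a\sin\psi-\tau)w}.
\end{equation}
By~\eqref{s:key} and~\eqref{s:marginal}, the last term is $(a\bo/2\fo^2)\,\partial_{b_1}v(f_1+\tau,b_1)+O(\varepsilon)$. Because $v$ is smooth and its derivative with respect to tilt is positive, we can invert~\eqref{eq:Gdef}:
\begin{equation}
G=\tau+\frac{\Lambda a\bo\no^2}{2\mo^2}+O(\varepsilon).
\label{s:small}
\end{equation}
Evaluating $\Lambda$ at $f_1$ instead of $f_1+\tau$ costs $O(a\tau/\mo^2)$, which is included in $O(\varepsilon)$.

For $a\le K\sqrt{\mo}$, both $\tau$ and $g_0(F,a)$ equal $(a^2/2F)[1+O(1/\mo)]$. The first part of $\varepsilon$ is $O(\mo^{-1/2})\,g_0$, and the second is $o(a/\mo^2)$. When $a>1$, terms of order $a/\mo^2$ are themselves $O(1/\mo)\,g_0$. Thus~\eqref{s:small} gives~\eqref{eq:uniform} uniformly for $a\le K\sqrt{\mo}$.

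For $a\ge K\sqrt{\mo}$ and large $\mo$, we have $g_0\ge\min(a^2/2F,F)\ge cK^2$, with $c>0$ independent of $K$. By~\eqref{s:large}, the relative error there is at most $4b/(cK^2)+o(1)$. Since $K$ is arbitrary, \eqref{eq:uniform} holds uniformly over all $a>0$.

\subsection{The three thresholds}
\label{sm:thresholds}

Take equal friction and $\Lambda\bo>0$, and write $n\equiv n_1$. Then
\begin{equation}
0\le F(\no)-\mo\,\ell(\no)\le|f_1|,\qquad \ell(\no)\equiv\frac{\no}{\no^2+n^2}.
\label{s:ellF}
\end{equation}
Over the positive integers, $\ell$ is largest at $n$ and second largest at $n+1$, with
\begin{equation}
\frac1{\ell(n\pm1)}-\frac1{\ell(n)}=\frac1{n\pm1},\qquad
1-\frac{\ell(n\pm1)}{\ell(n)}=\frac1{2n^2\pm2n+1}.
\label{s:neighbors}
\end{equation}
It suffices to verify~\eqref{eq:window} along every sequence of parameters with $\mo\to\infty$ that stays outside the $\epsilon$-neighborhoods of the thresholds. Passing to a subsequence, we may assume that $a/\mo$ and $a\mo$ both converge in $[0,\infty]$.

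Suppose first that $a/\mo\to0$. For $\no=n$ and $n\pm1$, Eq.~\eqref{eq:uniform} becomes
\begin{equation}
G(\no)=\frac{a^2}{2\mo}\left[\frac1{\ell(\no)}+\frac{\Lambda\bo\no^2}{a\mo}\right][1+o(1)].
\end{equation}
Both terms are larger at $n+1$ than at $n$. By~\eqref{s:neighbors}, the bracket is larger at $n-1$ than at $n$ exactly when $a\mo>(n-1)(2n-1)\Lambda\bo$. This is the condition $\Ec>E^0$.

Suppose instead that $a/\mo\to\vartheta\in(0,\infty]$. Then $G(\no)/\mo\to g_0(\ell(\no),\vartheta)$, where $g_0(\ell,\infty)\equiv\ell$. For $0<\ell'<\ell$,
\begin{equation}
\operatorname{sgn}\left[g_0(\ell,\vartheta)-g_0(\ell',\vartheta)\right]
=\operatorname{sgn}\left[\vartheta^2-\ell^2+(\ell-\ell')^2\right].
\label{s:detsign}
\end{equation}
Indeed, both sides are negative for $\vartheta\le\ell'$ and positive for $\vartheta\ge\ell$. In between, the difference on the left is $\ell-\ell'-\sqrt{\ell^2-\vartheta^2}$. With $\ell=\ell(n)=1/(2n)$ and $\ell'=\ell(n\pm1)$, Eq.~\eqref{s:neighbors} places the sign change at $\Ec=E^\pm$.

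Above $E^+$, we have $g_0(\ell(n),\vartheta)>\ell(n+1)$. Equations~\eqref{s:upper} and~\eqref{s:ellF} give $G(\no)\le\mo\,\ell(n+1)+|f_1|+4b$ for all $\no\ne n$ simultaneously. Symmetry match is therefore the strict global maximum for large $\mo$, which completes the proof of~\eqref{eq:window}.

\end{document}
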